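\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\mc}{\mathrm{mc}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Pr}{\mathbb{P}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Gy\'arf\'as's theorem in random and dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gy\'arf\'as proved that every $r$-colouring of the edges of $K_n$ has a
monochromatic component with at least $n/(r-1)$ vertices. We show that, when
$1/n\ll p\ll1$ and an affine plane of order $r-1$ exists, the optimal bound
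for $G_{n,p}$ is $n/(r-1)-(\theta_{r-1}+o(1))/p$. The constant
$\theta_{r-1}>0$ is the value of a finite optimisation problem and equals
$(\log24)/6$ for three colours. This settles, in a sharp form, a conjecture of
Liu and Yang. We also show that the minimum degree condition for Gy\'arf\'as's
bound proposed by DeBiasio and Krueger is insufficient for every prime power
$r\ge4$, and that the earlier conjecture of Gy\'arf\'as and S\'ark\"ozy
overestimates the permitted number of non-neighbours by a constant factor.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An old remark of Erd\H{o}s and Rado says that every $2$-colouring of the edges
of $K_n$ contains a monochromatic spanning tree. This paper concerns its
extension to more colours. Let $\mc_r(G)$ be the largest $m$ such that every
$r$-colouring of the edges of a graph $G$ has a monochromatic component with
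at least $m$ vertices.

\begin{thm}[Gy\'arf\'as~\cite{Gy}]\label{thm:Gy}
For all $r\ge2$ and $n$, we have $\mc_r(K_n)\ge n/(r-1)$.
\end{thm}

If an affine plane of order $r-1$ exists, then this bound is asymptotically
tight: blow up the points and colour each edge by the direction of a line
through its ends. If there is no such plane, then F\"uredi~\cite{Fu} showed
that the bound can be improved by a term linear in $n$.

How much of Theorem~\ref{thm:Gy} survives when edges are removed from $K_n$?
For the binomial random graph, Bal and DeBiasio~\cite{BD} and, independently,
Dudek and Pra{\l}at~\cite{DP} proved that a.a.s.\
$\mc_r(G_{n,p})\ge n/(r-1)-o(n)$ whenever $p\gg1/n$. Liu and Yang~\cite{LY}
recently found the order of the error term for two and three colours. They
proved the case $r=3$ of the following statement and conjectured the rest.

\begin{conj}[\cite{LY}]\label{conj:LY}
If $r\ge3$ is fixed and $1/n\ll p\ll1$, then a.a.s.
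\[
 \frac{n}{r-1}-\mc_r(G_{n,p})=\Theta(1/p).
\]
\end{conj}

Our first result determines this difference up to a factor of $1+o(1)$. To
describe the constant, let $A$ be an affine plane of order $q$. A
\emph{pattern} is a set $T$ of at most $q$ lines of $A$ with distinct
directions; thus $T$ \emph{omits} at least one of the $q+1$ directions. Let
$U(T)$ be the set of points that lie on no line of $T$ and, for a family $R$
of patterns, put
\[
 L(R)=A\setminus\bigcup_{T\in R}U(T).
\]
Given nonnegative reals $b=(b_T)$ indexed by the patterns, let $\cR_b$ be the
random family that contains each $T$ independently with probability
$1-e^{-b_T}$. We call $b$ \emph{feasible} if
\begin{equation}\label{eq:feasible}
 \Pr\big(L(\cR_b)\cap S\ne\emptyset\big)\ge |S|/q^2
 \qquad\text{for every }S\subseteq A.
\end{equation}
Finally, define
\[
 s_i(b)=\sum_{T\text{ omits direction }i}b_T
 \qquad\text{and}\qquad
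 \theta_q=\frac1q\,\sup_{A,b}\,\min_i s_i(b),
\]
where the supremum is over all planes $A$ of order $q$ and all feasible $b$.

\begin{thm}\label{thm:random}
Fix $q\ge2$, let $r=q+1$, and suppose that $1/n\ll p\ll1$.
\begin{enumerate}[label=(\roman*)]
\item If an affine plane of order $q$ exists, then a.a.s.
\[
 \mc_r(G_{n,p})=\frac nq-\frac{\theta_q+o(1)}{p}.
\]
\item Otherwise, there is a $c>0$ such that a.a.s.\
$\mc_r(G_{n,p})\ge(1/q+c)n$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:theta}
If an affine plane of order $q$ exists, then
\[
 0<\theta_q\le\frac{\log\big((q^2)!\big)}{q^3-q}.
\]
The upper bound is attained when $q=2$, so that $\theta_2=(\log24)/6$.
Moreover, $\theta_q=(2+o(1))(\log q)/q$ as $q\to\infty$.
\end{thm}

Consequently, Conjecture~\ref{conj:LY} is true precisely when an affine plane
of order $r-1$ exists, and in particular whenever $r-1$ is a prime power. The
substance of Theorem~\ref{thm:random} is part~(i), in which the sharp constant
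is new even for three colours. Part~(ii) is the expected random analogue of
F\"uredi's theorem (cf.~\cite{BDDE}) and is a by-product of the proof.

We now let an adversary remove the edges. Let $\gamma_r$ be the supremum of
all $\gamma$ such that, for large $n$, every $n$-vertex graph $G$ with
$\delta(G)\ge(1-\gamma)n$ satisfies $\mc_r(G)\ge n/(r-1)$. Gy\'arf\'as and
S\'ark\"ozy~\cite{GyS} proved that $\gamma_r>0$ for all $r\ge3$ and
conjectured that one may take $\gamma=(r-1)/r^2$. This turned out to be
slightly too large. The work of Guggiari and Scott~\cite{GuS} and of
Rahimi~\cite{Ra} gives $\gamma_3=1/6$, and DeBiasio and Krueger~\cite{DK}
showed that $\gamma_r\le(r-2)/(r^2-r)$ whenever an affine plane of order $r$
exists. The main open problem in~\cite{DK} is to show that this last bound is
exact.

\begin{prob}[{\cite[Problem~5.1]{DK}}]\label{prob:DK}
Suppose that an affine plane of order $r$ exists. Prove that every $n$-vertex
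graph $G$ with $\delta(G)\ge\big(1-\frac{r-2}{r^2-r}\big)n-1$ satisfies
$\mc_r(G)\ge n/(r-1)$.
\end{prob}

The statement is true for $r\in\{2,3\}$. We show that it fails for every other
$r$ for which a plane is known to exist.

\begin{thm}\label{thm:DK}
For every prime power $r\ge4$, we have $\gamma_r<\frac{r-2}{r^2-r}$.
\end{thm}

The values proposed in~\cite{GyS} and~\cite{DK} are both $(1-o(1))/r$. Our
last result shows that even this leading term is wrong, and that it is wrong
in the cases where Theorem~\ref{thm:Gy} is known to be tight.

\begin{thm}\label{thm:34}
If $r-1\ge4$ is a prime power, then $\gamma_r\le\frac{3}{4(r-1)}$.
\end{thm}

In particular, $\gamma_6\le3/20$. This supplies, for all large $n$, the
construction requested in~\cite[Problem~4.1]{DK}, which asks for an
improvement on $\gamma_6\le2/7$. We do not determine $\gamma_r$ for any
$r\ge4$.

\subsection{Related work}

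The lower bound on $\gamma_r$ from~\cite{GyS} was improved by DeBiasio,
Krueger, and S\'ark\"ozy~\cite{DKS} and then by F\"uredi and Luo~\cite{FL},
who showed that $\gamma_r\ge1/(6(r-1)^3)$. Bennett, DeBiasio, Dudek, and
English~\cite{BDDE} proved first-order analogues of Theorem~\ref{thm:Gy} for
random hypergraphs. For few colours, Bal and DeBiasio~\cite{BD2} bounded the
error term by means of the expansion of the host hypergraph.

\subsection{Notation}

Logarithms are natural and $[k]=\{1,\dots,k\}$. An \emph{affine plane of order
$q$} is a set of $q^2$ points with $q+1$ partitions (the \emph{directions})
into $q$ \emph{lines} of size $q$ such that every two points lie on exactly
one line. Two lines with different directions meet in exactly one point.

A \emph{covering} of a graph $G$ is a sequence of $r$ partitions of $V(G)$
such that every edge lies inside a part of one of them. The monochromatic
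components of an $r$-colouring form a covering. Conversely, given a covering,
we may colour each edge by the index of a partition that does not separate its
ends. Hence $\mc_r(G)\le m$ if and only if $G$ has a covering whose parts all
have size at most $m$.

\section{Outline of the proofs}

The proof of Theorem~\ref{thm:random} follows the stability method of
Simonovits~\cite{Sim}. In a nearly optimal covering of $G_{n,p}$, all but
$o(n)$ vertices are spread evenly over the points of an affine plane. If all
parts have size at most $n/q-t/p$, then in each direction at least $qt/p$
vertices lie on no line. The lines that do contain such an exceptional vertex
form a pattern $T$, and no neighbour of this vertex can sit at a point of
$U(T)$.

The covering depends on the graph, and there are $e^{\Theta(n)}$ candidates
for it, too many for a union bound that preserves constants. However, there
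are only $e^{o(n)}$ ways to choose $O(1/p)$ exceptional vertices together with
their patterns. Their neighbourhoods therefore behave like independent random
sets, whichever covering they come from. If $b_T/p$ of them have pattern $T$,
then the set of points available to a typical vertex is distributed like
$L(\cR_b)$, and~\eqref{eq:feasible} is Hall's condition for filling all points
evenly. We make this precise in Sections~\ref{sec:typical}
and~\ref{sec:proof}. In Section~\ref{sec:theta}, we estimate $\theta_q$ with
the help of Harris's inequality.

Theorems~\ref{thm:DK} and~\ref{thm:34} are proved by explicit constructions in
Section~\ref{sec:dense}, which does not depend on the other sections.

\section{Tools and preliminaries}

\subsection{Two inequalities}

We use Harris's inequality~\cite{Ha}: for a random subset of a finite set
whose elements are chosen independently, two increasing events are
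nonnegatively correlated, whereas an increasing and a decreasing event are
nonpositively correlated. We also need the following estimate, whose proof is
a standard majorisation argument.

\begin{lemma}\label{lem:product}
Suppose that $a_1,\dots,a_N\in[0,1]$ satisfy
$\prod_{j\in S}(1-a_j)\le1-|S|/N$ for all $S\subseteq[N]$. Then
$a_1\cdots a_N\ge1/N!$.
\end{lemma}

\begin{proof}
Assume that $a_1\le\dots\le a_N$. The hypothesis gives $a_1>0$ and $a_N=1$.
Let $M<N$ be the number of $j$ with $a_j<1$ and, for $j\le M$, put
\[
 y_j=-\log(1-a_j)\qquad\text{and}\qquad z_j=-\log\Big(1-\frac1{N-j+1}\Big).
\]
For every $k\le M$, we have
$\sum_{j\le k}z_j=-\log(1-k/N)\le\sum_{j\le k}y_j$. The function
$g(y)=\log(1-e^{-y})$ is increasing and concave, so the numbers $g'(y_j)$ are
positive and nonincreasing in $j$. By concavity and summation by parts,
\[
 \sum_{j\le M}\big(g(z_j)-g(y_j)\big)\le\sum_{j\le M}g'(y_j)(z_j-y_j)\le0.
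\]
Thus $a_1\cdots a_N\ge\prod_{j\le M}(N-j+1)^{-1}\ge1/N!$.
\end{proof}

\subsection{The case of equality in Gy\'arf\'as's theorem}

Let $\mu$ be a probability measure on the set of words $[K]^{q+1}$. A
\emph{cell in coordinate $i$} is a nonempty set of the form
$\{x\in\supp\mu:x_i=a\}$. The next lemma is essentially known,
see~\cite{Fu}. We include a proof, which is based on the usual bipartite
count (cf.~\cite{Gy} and~\cite[Lemma~2.1]{FL}).

\begin{lemma}\label{lem:plane}
Let $q\ge2$. Suppose that every cell has measure at most $1/q$ and that every
two words of $\supp\mu$ agree in some coordinate. Then $\mu$ is uniform on its
support, and the cells are the lines of an affine plane of order $q$ on
$\supp\mu$, with one direction for each coordinate.
\end{lemma}

\begin{proof}
Fix a cell $C$ in coordinate $i$ and let $c=\mu(C)\in(0,1)$. For a cell $D$ in
another coordinate, write $f_D=\mu(D\cap C)$ and $g_D=\mu(D\setminus C)$. Then
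\begin{equation}\label{eq:cell}
 q f_Dg_D\le\frac{f_Dg_D}{f_D+g_D}\le(1-c)^2f_D+c^2g_D,
\end{equation}
where the second inequality is equivalent to $((1-c)f_D-cg_D)^2\ge0$. Over the
cells of one coordinate, the right-hand side sums to $c(1-c)$. Summing over
all $q$ coordinates other than $i$, we obtain $\sum_Df_Dg_D\le c(1-c)$. On the
other hand,
\begin{equation}\label{eq:agree}
 \sum_Df_Dg_D=\sum_{x\in C}\sum_{y\notin C}\mu(x)\mu(y)\,|\{j:x_j=y_j\}|
 \ge c(1-c).
\end{equation}
Hence equality holds throughout~\eqref{eq:cell} and~\eqref{eq:agree}.

Equality on the right of~\eqref{eq:cell} gives $f_D=c\mu(D)$. In particular
$f_Dg_D>0$, so equality on the left gives $\mu(D)=1/q$. As $C$ was arbitrary,
all cells have measure $1/q$, and cells in different coordinates intersect in
measure $1/q^2$. Equality in~\eqref{eq:agree}, for all $C$, shows that two
distinct words of the support agree in exactly one coordinate. Thus each of
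these intersections is a single word, and the lemma follows.
\end{proof}

\section{Typical properties of random graphs}\label{sec:typical}

Given pairwise-disjoint sets of vertices $B_1,\dots,B_k$ and a vertex $v$
outside their union, let $R(v)$ be the set of all $j$ such that $v$ has a
neighbour in $B_j$.

\begin{lemma}\label{lem:typical}
Fix $k\ge1$ and $C,\eta>0$. If $1/n\ll p\ll1$, then a.a.s.\ $G_{n,p}$ has the
following properties.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} Every two disjoint sets of at least $\eta n$ vertices are
joined by an edge.
\item\label{T2} For all pairwise-disjoint $B_1,\dots,B_k$, each of size at
most $C/p$, and every $R\subseteq[k]$, the number of $v\notin\bigcup_jB_j$
with $R(v)=R$ is within $\eta n$ of
\[
 n\prod_{j\in R}\big(1-e^{-p|B_j|}\big)\prod_{j\notin R}e^{-p|B_j|}.
\]
\item\label{T3} There is an independent set with more than $C/p$ vertices.
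\end{enumerate}
\end{lemma}

\begin{proof}
Property~\ref{T1} fails with probability at most $3^ne^{-\eta^2n^2p}=o(1)$.

For fixed $B_1,\dots,B_k$ and $R$, the count in~\ref{T2} is binomial with
$n-o(n)$ trials. Since $(1-p)^m=e^{-pm}+o(1)$ uniformly for $m\le C/p$, its
mean is within $o(n)$ of the stated value. By Hoeffding's inequality, the
estimate fails with probability at most $2e^{-\eta^2n/2}$. As $np\to\infty$,
the number of choices is at most $2^k(enp/C)^{kC/p}=e^{o(n)}$, which
proves~\ref{T2}.

Finally, apply~\ref{T2} with $k=1$ and $\eta<e^{-C}$. For every set of at most
$C/p$ vertices, some vertex outside it has no neighbour in it. Hence every
maximal independent set has more than $C/p$ vertices.
\end{proof}

For fixed $k$ and $C$, the lemma remains true for some $\eta=\eta(n)$ that
tends to zero. We write $\cT$ for the set of $n$-vertex graphs that
satisfy~\ref{T1}--\ref{T3} with this $\eta$.

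\section{The constant}\label{sec:theta}

In this section, we prove Theorem~\ref{thm:theta}. Fix an affine plane $A$ of
order $q$.

\subsection{The upper bound}

Suppose that a pattern $T$ omits exactly $s$ directions. If $s\le q$, then its
$q+1-s$ lines pairwise intersect, so they cover at most $q+(q-s)(q-1)$ points.
Hence $|U(T)|\ge s(q-1)$, and this also holds when $s=q+1$.

Let $b$ be feasible and, for $x\in A$, put
\[
 a_x=\Pr\big(x\in L(\cR_b)\big)=\exp\Big(-\sum_{T:\,x\in U(T)}b_T\Big).
\]
The events $x\notin L(\cR_b)$ are increasing, so Harris's inequality
and~\eqref{eq:feasible} give
\[
 \prod_{x\in S}(1-a_x)\le\Pr\big(L(\cR_b)\cap S=\emptyset\big)\le1-|S|/q^2
\]
for all $S\subseteq A$. By Lemma~\ref{lem:product},
\[
 (q-1)\sum_{i=1}^{q+1}s_i(b)\le\sum_T|U(T)|\,b_T=-\sum_{x\in A}\log a_x
 \le\log\big((q^2)!\big).
\]
Therefore $\theta_q\le\log((q^2)!)/(q^3-q)\le2(\log q)/q$.

\subsection{Three colours}

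For a line $\ell$ and a point $o\in\ell$, let $T(\ell,o)$ consist of the $q$
lines through $o$ other than $\ell$. This pattern omits only the direction of
$\ell$, and $U(T(\ell,o))=\ell\setminus\{o\}$.

Let $q=2$ and $A=\{x_1,\dots,x_4\}$. For each $j\in[4]$ and each line
$\ell=\{x_j,o\}$ through $x_j$, set $b_{T(\ell,o)}=(\log j)/3$, and let all
other $b_T$ be zero. Then $L(\cR_b)$ contains each $x_j$ independently with
probability $1/j$. It therefore avoids a given set of $m$ points with
probability at most $\prod_{j=5-m}^4(1-1/j)=1-m/4$, so $b$ is feasible. Since
$s_i(b)=(\log24)/3$ for every $i$, we obtain $\theta_2=(\log24)/6$.

\subsection{The general lower bound}

Fix a point $o$. On each line $\ell$ choose a point $o_\ell$, taking
$o_\ell=o$ whenever $o\in\ell$. Set $b_{T(\ell,o_\ell)}=\beta$ for all $\ell$,
and let all other $b_T$ be zero. Then $s_i(b)=q\beta$ for every $i$, so
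$\theta_q\ge\beta$ provided that $b$ is feasible. As $o$ always belongs to
$L(\cR_b)$, it is enough to check~\eqref{eq:feasible} for $|S|\le q^2-1$. If
$\beta>0$ is so small that $\Pr(\cR_b=\emptyset)\ge1-q^{-2}$, this is
immediate. Hence $\theta_q>0$.

Now let $q$ be large and set
\[
 a=\frac{5\log q}{q^2}\qquad\text{and}\qquad
 \beta=\frac{\log(1/a)}{q+1}=(2+o(1))\frac{\log q}{q}.
\]
Call a line $\ell$ \emph{closed} if $T(\ell,o_\ell)\in\cR_b$. Let $E_x$ be the
event that no line through $x$ is closed. It has probability $a$ and implies
that $x\in L(\cR_b)$. Let $F_S$ be the increasing event that $E_y$ fails for
all $y\in S$. We add points to $S$ one at a time, as in the proof of Janson's
inequality by Boppana and Spencer~\cite{BS}. Every two of the events $E_x$ are
dependent, so we have to use the fact that lines are rarely closed.

\begin{lemma}\label{lem:step}
If $q$ is large and $x\notin S$, then $\Pr(E_x\cap F_S)\ge(a/2)\Pr(F_S)$.
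\end{lemma}

\begin{proof}
For $y\in S$, let $E'_y\supseteq E_y$ be the event that no line through $y$ is
closed, except possibly the line $xy$. Let $F'\subseteq F_S$ be the event that
$E'_y$ fails for all $y\in S$. It does not depend on the lines through $x$, so
$\Pr(E_x\cap F_S)\ge a\Pr(F')$.

Fix $y\in S$ and let $\ell$ be the line $xy$. If $F_S\cap E'_y$ holds, then
$\ell$ is closed and both $E'_y$ and $F_{S\setminus\ell}$ hold. The last two
events do not depend on $\ell$, and they are decreasing and increasing,
respectively. By Harris's inequality,
\[
 \Pr(F_S\cap E'_y)\le\beta\cdot ae^\beta\cdot\Pr(F_{S\setminus\ell}).
\]
The same inequality gives
$\Pr(F_S)\ge\Pr(F_{S\cap\ell})\Pr(F_{S\setminus\ell})
\ge(1-qa)\Pr(F_{S\setminus\ell})$. Summing over $y$, we conclude that
\[
 \Pr(F_S\setminus F')\le\frac{q^2a\beta e^\beta}{1-qa}\,\Pr(F_S)
 =O\Big(\frac{\log^2q}{q}\Big)\Pr(F_S)\le\frac{\Pr(F_S)}2.\qedhere
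\]
\end{proof}

By Lemma~\ref{lem:step} and induction, $\Pr(F_S)\le e^{-a|S|/2}$. The
inequality $e^{-as/2}\le1-s/q^2$ holds at $s=0$ and at $s=q^2-1$, and hence,
by convexity, between them. Thus $b$ is feasible, and the proof of
Theorem~\ref{thm:theta} is complete. \qed

\section{The proof for random graphs}\label{sec:proof}

We now prove Theorem~\ref{thm:random}. We apply Lemma~\ref{lem:typical} with
$k$ equal to the number of patterns, which depends only on $q$, and we index
the sets $B_T$ by patterns. The constant $C$ is taken large in terms of $q$
and the number $t$ below. Since a.a.s.\ $G_{n,p}\in\cT$, it suffices to
consider graphs in $\cT$.

\subsection{The approximate structure}\label{sec:approx}

Suppose that, for infinitely many $n$, some $G\in\cT$ has a covering whose
parts have size at most $m=(1/q+o(1))n$. Merge parts of the same partition for
as long as the merged part has size at most $m$. Afterwards, each partition
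has at most one part of size at most $m/2$, and so it has at most $K=2q+2$
parts.

Number the parts of each partition, and let $\varphi(v)\in[K]^r$ list the
parts that contain $v$. Passing to a subsequence, we may assume that the
distribution of $\varphi(v)$, for a uniformly random vertex $v$, converges to
a measure $\mu$. Each cell of $\mu$ has measure at most $1/q$. By~\ref{T1},
the preimages of two distinct words of $\supp\mu$ are joined by an edge, so
these words agree in some coordinate. By Lemma~\ref{lem:plane}, $A=\supp\mu$
is an affine plane of order $q$ and
\begin{equation}\label{eq:even}
 |\varphi^{-1}(x)|=(q^{-2}+o(1))n\qquad\text{for every }x\in A.
\end{equation}

If no plane of order $q$ exists, this is a contradiction. In that case
$\liminf_n\min_{G\in\cT}\mc_r(G)/n>1/q$, which proves part~(ii). From now on,
we assume that a plane exists.

\subsection{The lower bound}

Fix $t>\theta_q$ and suppose, for a contradiction, that for infinitely many
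$n$ some $G\in\cT$ has $\mc_r(G)\le m=n/q-t/p$. Let $\varphi$ and $A$ be as in
Section~\ref{sec:approx}. Each line $\{x\in A:x_i=a\}$ corresponds to the part
$\{v:\varphi(v)_i=a\}$, and we call these parts \emph{principal}. For a vertex
$v$, let $T(v)$ be the set of lines whose principal parts contain $v$.

For each $i$, at least $n-qm=qt/p$ vertices lie in no principal part of the
$i$th partition. For each such vertex $v$, the set $T(v)$ is a pattern that
omits $i$. For every pattern $T$, let $B_T$ be the set of all $v$ with
$T(v)=T$, cut down to $\lceil qt/p\rceil$ elements if it is larger. Passing to
a further subsequence, we may assume that $p|B_T|\to b_T$ for every $T$. Then
$s_i(b)\ge qt$ for all $i$.

We claim that $b$ is feasible. Let $u$ be a vertex with $\varphi(u)=x\in A$.
All parts containing $u$ are principal, so $u$ lies in no $B_T$. If $u$ has a
neighbour $v\in B_T$, then $u$ and $v$ share a part. This part corresponds to
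a line of $T$ that contains $x$, and so $x\notin U(T)$. Therefore
$x\in L(R(u))$. By~\eqref{eq:even} and~\ref{T2}, every $S\subseteq A$
satisfies
\[
 \frac{|S|}{q^2}-o(1)\le\frac{|\{u:L(R(u))\cap S\ne\emptyset\}|}{n}
 =\Pr\big(L(\cR_b)\cap S\ne\emptyset\big)+o(1).
\]
This proves the claim. It follows that $\theta_q\ge t$, a contradiction.

\subsection{The upper bound}

Liu and Yang~\cite{LY} used an independent set of $\Theta(1/p)$ exceptional
vertices in their construction for three colours, and we do the same. We first
create some room in~\eqref{eq:feasible}.

\begin{lemma}\label{lem:strict}
If $b$ is feasible, then $L(\supp b)\ne\emptyset$. Moreover, for every
$\lambda\in(0,1)$, the vector $\lambda b$ satisfies~\eqref{eq:feasible} with
strict inequality whenever $\emptyset\ne S\ne A$.
\end{lemma}

\begin{proof}
The first assertion follows from~\eqref{eq:feasible} with $S=A$, since
$\cR_b=\supp b$ with positive probability. If $S$ meets $L(\supp b)$, then it
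meets $L(\cR_{\lambda b})$ with probability one. Otherwise, use one uniform
random variable for each pattern to couple the two families so that
$\cR_{\lambda b}\subseteq\cR_b$. With positive probability,
$\cR_{\lambda b}=\emptyset$ and $\cR_b=\supp b$. On this event, $S$ meets
$L(\cR_{\lambda b})$ but not $L(\cR_b)$.
\end{proof}

Fix $t\in(0,\theta_q)$. By Lemma~\ref{lem:strict}, there are a plane $A$ and a
feasible $b$ such that $\min_is_i(b)>qt$, the set $L(\supp b)$ is nonempty,
and~\eqref{eq:feasible} is strict for all $\emptyset\ne S\ne A$. Note that
$b_T\le2\log q$ for every $T$, by~\eqref{eq:feasible} applied to a single
point of $U(T)$. Let $G\in\cT$. By~\ref{T3}, there are pairwise-disjoint sets
$B_T$ of sizes $\lfloor b_T/p\rfloor$ whose union $B$ is independent.

We next decide how many vertices to place at each point. For a line $\ell$ and
a point $x$, put
\[
 h(\ell)=\sum_{T\ni\ell}|B_T|\qquad\text{and}\qquad
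 \nu_x=c-\frac1q\sum_{\ell\ni x}h(\ell),
\]
where $c$ is chosen so that $\sum_x\nu_x=n-|B|$. Since lines with different
directions meet exactly once,
\[
 h(\ell)+\sum_{x\in\ell}\nu_x=qc-\frac1q\sum_{\ell'\nparallel\ell}h(\ell'),
\]
where the last sum is over the lines whose direction differs from that of
$\ell$. The right-hand side depends only on the direction $i$ of $\ell$.
Averaging over the $q$ lines with this direction gives
\begin{equation}\label{eq:balance}
 h(\ell)+\sum_{x\in\ell}\nu_x
 =\frac1q\Big(n-\sum_{T\text{ omits }i}|B_T|\Big)
 =\frac nq-\frac{s_i(b)}{qp}+O(1).
\end{equation}
Round each $\nu_x$ up or down to an integer $n_x$, preserving the sum. Note
that $n_x=n/q^2+O(1/p)=(q^{-2}+o(1))n$.

We claim that each $u\notin B$ can be assigned a point of $L(R(u))$ in such a
way that exactly $n_x$ vertices receive the point $x$. By Hall's theorem, it
suffices that, for every nonempty $S\subseteq A$,
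\[
 |\{u\notin B:L(R(u))\cap S\ne\emptyset\}|\ge\sum_{x\in S}n_x.
\]
If $S\ne A$, this holds for large $n$ by~\ref{T2} and the strict inequality
in~\eqref{eq:feasible}. If $S=A$, it holds because every $L(R(u))$ contains
the nonempty set $L(\supp b)$.

For each line $\ell$, let $V_\ell$ consist of the vertices assigned to points
of $\ell$, together with all $B_T$ such that $\ell\in T$. For each direction,
the $q$ sets $V_\ell$ are disjoint, and we extend them to a partition of
$V(G)$ by adding singletons. These partitions form a covering. Indeed, $B$ is
independent, every two vertices outside $B$ share a part, and a neighbour of a
vertex of $B_T$ is assigned a point on a line of $T$. By~\eqref{eq:balance},
and since $1/p\to\infty$, all parts have size at most $n/q-t/p$ when $n$ is
large. This completes the proof of Theorem~\ref{thm:random}. \qed

\section{The constructions for dense graphs}\label{sec:dense}

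As in~\cite{DK}, our graphs are weighted blow-ups of finite configurations.

\begin{dfn}
An \emph{$(N,u)$-template} is a finite set with positive weights of total $N$,
together with $r$ partitions of this set, such that
\begin{enumerate}[label=(\roman*)]
\item every part has weight strictly less than $N/(r-1)$;
\item for every element $x$, the elements that share no part with $x$ have
total weight at most $u$. We say that $x$ \emph{misses} these elements.
\end{enumerate}
In the constructions below, elements of weight zero are discarded.
\end{dfn}

\begin{lemma}\label{lem:blowup}
If an $(N,u)$-template exists, then $\gamma_r\le u/N$.
\end{lemma}

\begin{proof}
Replace each element of weight $w$ by $wn/N+O(1)$ vertices, $n$ in total. Join
two vertices if their elements are equal or share a part. The resulting graph
has minimum degree at least $(1-u/N)n-O(1)$. For large $n$, the partitions of
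the template give a covering whose parts are smaller than $n/(r-1)$.
\end{proof}

\subsection{Planes of order $r-1$}

We will make one line in each direction slightly heavier than the others and
then cut it in two. For this, we need lines that are never highly concurrent
and yet have many points to themselves. A finite analogue of the tangents to
the deltoid, familiar from Kakeya's needle problem, has both properties.

\begin{lemma}\label{lem:deltoid}
For every prime power $q\ge4$, the plane $\FF_q^2$ has $q+1$ lines, one in
each direction, such that no point lies on four of them and each of them has
at least $q/4$ \emph{private} points, that is, points on none of the others.
\end{lemma}

\begin{proof}
Identify the plane with $\FF_{q^2}$ and let $\Gamma=\{t:t^{q+1}=1\}$, a cyclic
group of order $q+1$. For $t\in\Gamma$, define
\[
 \ell_t=\{z\in\FF_{q^2}:t^3-zt^2+z^qt-1=0\}.
\]
Since a cubic has at most three roots, no point lies in four of these sets.
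For $s,t\in\Gamma$, the point $z=z(s,t)=s+t+(st)^{-1}$ satisfies
$z^q=s^{-1}+t^{-1}+st$, whence
\[
 X^3-zX^2+z^qX-1=(X-s)(X-t)\big(X-(st)^{-1}\big).
\]
Thus $z(s,t)\in\ell_s\cap\ell_t$. In particular, $\ell_t$ is nonempty, so it
is a coset of the kernel of the $\FF_q$-linear map $z\mapsto z^q-tz$. This
kernel consists of $0$ and the $q-1$ solutions of $z^{q-1}=t$. Hence the
$\ell_t$ are lines with distinct directions.

The non-private points of $\ell_t$ are the points $z(s,t)$ with $s\ne t$, and
$z(s,t)$ is invariant under the involution $s\mapsto(st)^{-1}$ of $\Gamma$.
This involution has one fixed point if $q$ is even, and at most two if $q$ is
odd. Counting its orbits, we find at least $(q-2)/2$ and $(q-3)/2$ private
points, respectively. This is at least $q/4$ unless $q=5$.

If $q=5$ and there is a fixed point, then $t$ is a square in $\Gamma$. Hence
$t^3=1$, and $\{t\}$ is itself one of the four orbits. If there is no fixed
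point, there are only three orbits. In both cases, $\ell_t$ has at least two
private points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:34}]
Let $q=r-1$ and $\eta\in(0,1/8)$, and call the lines from
Lemma~\ref{lem:deltoid} \emph{special}. Give weight $1+\eta j$ to each point
that lies on exactly $j$ special lines, so that $N=q^2+\eta q(q+1)$. A
non-special line meets exactly $q$ special lines, so its weight is
$q+\eta q<N/q$. A special line has weight $q+2\eta q$.

On each special line $\ell$, choose a set $P_\ell$ of private points of total
weight exactly $q/4$. To do so, we may first split a private point into two
elements, which share its weight and lie on the same lines. Take the $r$
directions as the partitions, but replace each special line $\ell$ by the two
parts $P_\ell$ and $\ell\setminus P_\ell$. Their weights are $q/4$ and
$3q/4+2\eta q$, both less than $N/q$.

An element of $P_\ell$ lies on only one special line, so it misses only
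elements of $\ell\setminus P_\ell$. Every other element misses only elements
of at most three sets $P_\ell$. We thus have a template with
$u=3q/4+2\eta q$. Now apply Lemma~\ref{lem:blowup} and let $\eta\to0$.
\end{proof}

\subsection{Planes of order $r$}

We now prove Theorem~\ref{thm:DK}. By Lemma~\ref{lem:blowup}, it suffices to
find a template with
\begin{equation}\label{eq:goal}
 \frac Nu>\frac{r(r-1)}{r-2}=r+1+\frac2{r-2}.
\end{equation}
In the first three cases, we put weights on $\FF_r^2$ and, following
\cite{GyS,DK}, use the $r$ non-vertical directions as the partitions. A point
then misses only the other points of its \emph{column}, that is, of its
vertical line.

\medskip\noindent\emph{Case 1. $r$ is even.}
Let $\Tr\colon\FF_r\to\FF_2$ be the trace and let
\[
 S=\{(x,y):x\ne0\text{ and }\Tr(y/x^2)=1\}.
\]
This is the point set of a classical design of Bose and
Shrikhande~\cite{BoSh}. Each column with $x\ne0$ contains $r/2$ points of $S$.
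Since $\Tr((ax+b)/x^2)=\Tr((a^2+b)/x^2)$, the line $y=ax+b$ contains either
$0$ or $r/2$ points of $S$.

Let $u=r/2-1$ and $\beta=u/(r-1)>0$. Give weight $1$ to the points of $S$ and
weight $\beta$ to the points with $x=0$. Every element misses weight $u$, and
$N=r(r-1)/2+r\beta$. Every part has weight at most $r/2+\beta<N/(r-1)$.
Finally, $N/u=\frac{r(r-1)}{r-2}+\frac r{r-1}$, so~\eqref{eq:goal} holds.

\medskip\noindent\emph{Case 2. $r\ge9$ is odd.}
Let $X$ be the union of the lines $y=x$ and $y=-x$, and put
\[
 Z=\big(X\setminus\{(1,\pm1),(2,\pm2)\}\big)\cup\{(0,4),(0,-4),(2,0)\}.
\]
The columns $x=0,1,2$ contain $3,0,1$ points of $Z$, respectively, and every
other column contains two.

We claim that every non-vertical line other than $y=\pm(x-2)$ contains a point
of $Z$ with $x\notin\{1,2\}$. Indeed, suppose that a non-vertical line meets
$X$ only in points with $x\in\{1,2\}$. If its slope is $\pm1$, then it is one
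of $y=\pm(x-2)$ and $y=\pm(x-4)$. Otherwise, it meets both lines of $X$, in
different columns, and so it is one of $y=\pm(3x-4)$. The lines $y=\pm(x-4)$
and $y=\pm(3x-4)$ pass through $(0,\mp4)\in Z$, which proves the claim.

Let $w_z=1/(r-1-z)$. Give weight zero to $Z$. In a column with $z$ points of
$Z$, give weight $w_z$ to each remaining point. Then lower the weights of the
two points $(1,\pm1)$ by $w_2-w_1$, which is less than $w_0$. Every element
misses weight at most $u=1$. The sum of the numbers $w_z$ over all columns is
$W=1+w_0+w_1+w_3$, and
\[
 N=r+W-2(w_2-w_1).
\]
Every part has weight at most $W-w_2$. For the lines $y=\pm(x-2)$, this holds
because they pass through $(2,0)$ and $(1,\mp1)$. For all other lines, it
follows from the claim, as $w_3>w_2$. A direct calculation gives
\[
 N-(r-1)(W-w_2)=\frac1{r-1}-\frac4{(r-2)(r-4)},
\]
which is positive for $r\ge9$, so we have a template. It
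satisfies~\eqref{eq:goal} because, by the convexity of $z\mapsto w_z$,
\[
 N-(r+1+2w_1)=w_0+(w_1-2w_2+w_3)>0.
\]

\medskip\noindent\emph{Case 3. $r=5$.}
Let $\chi$ be the quadratic character of $\FF_5$ and let
$f(x,y)=1-\chi(y^2-x)$. The sum of $\chi$ over the values of a monic quadratic
polynomial with nonzero discriminant is $-1$. Hence $f$ sums to $6$ on each
column with $x\ne0$, and on each line $y=ax+b$ with $a\ne0$ and $4ab\ne1$. It
sums to $5$ on each horizontal line. On the line $y=ax+1/(4a)$, it vanishes
except at the point $p_a=(t^2,t)$, where $t=1/(2a)$. The four points $p_a$ and
the origin are the only points where $f=1$, and $f(0,y)=0$ for $y\ne0$.

Give $(x,y)$ weight $f(x,y)$ if $x\ne0$ and weight $3/4$ if $x=0$, so that
$N=111/4$. In the partition into lines of slope $a\ne0$, move $p_a$ to the
part $y=ax$, whose weight was $5+3/4$. Now all parts have weight at most
$27/4<N/4$.

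A point of weight $2$ misses weight at most $4$. A point with $x=0$ misses the
rest of its column and at most one $p_a$, which is again weight at most $4$.
The point $p_a$ now misses one point of weight $3/4$. In return, it shares a
part with the point $(t^2,t/2)$ of its own column, which has weight
$1-\chi(-3)=2$. So $p_a$ misses weight at most $5-2+3/4$. We may therefore
take $u=4$, and $N/u=111/16>20/3$.

\medskip\noindent\emph{Case 4. $r=7$.}
We use the elliptic semiplane constructed by Baker~\cite{Ba}. It has $45$
points and $45$ lines, with seven points on each line and seven lines through
each point. Its points are partitioned into triples, and two distinct points
lie on no common line if they are in the same triple and on exactly one
otherwise. Dually, its lines are partitioned into triples, and two distinct
lines are disjoint if they are in the same triple and meet exactly once
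otherwise.

Let $\{\ell_1,\ell_2,\ell_3\}$ be one of the triples of lines, and let $S$ be
the set of $24$ points on none of them. Give weight $1$ to the points of $S$
and weight $1/3$ to the points of $\ell_2$, so that $N=79/3$. For each of the
seven points of $\ell_1$, form a partition of $S\cup\ell_2$ from the six other
lines through it, adding singletons where necessary. Every line outside the
triple is used in one of these partitions. It has four points in $S$ and one
on $\ell_2$, so its weight is $13/3<N/6$.

The seven lines through a point of $S$ meet $\ell_2$ in seven distinct points.
Hence a point of $S$ misses no point of $\ell_2$, and it misses at most two
points of $S$. A point of $\ell_2$ misses only the six other points of
$\ell_2$. We may therefore take $u=2$, and $N/u=79/6>42/5$. This completes the
proof of Theorem~\ref{thm:DK}. \qed

\end{document}
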